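\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{Apolar Algebras of General Arrangements of Lines and Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be a product of $d\ge 2n$ general linear forms in $n$ variables. Buczy\'nski, Teitler and Woo conjectured that the apolar algebra of $F$ is compressed, and checked this by computer for $n=3$ and $d\le 28$. We prove the conjecture for $n=3$ and all $d$. We also show that in this case the algebra has the Strong Lefschetz Property, and we find its graded Betti numbers. For arbitrary $n$ the conjecture says that no nonzero homogeneous differential operator with constant coefficients and order at most $d/2$ annihilates $F$. We prove this with $d/2$ replaced by $cd$, where $c>0$ depends on neither $n$ nor $d$.
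\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic zero, and let $S=\kk[X_1,\dots,X_n]$ act on $R=\kk[x_1,\dots,x_n]$ by $X_j\circ F=\partial F/\partial x_j$. The \emph{apolar algebra} of a nonzero form $F\in[R]_d$ is $A_F=S/\Ann(F)$. It is an artinian Gorenstein algebra of socle degree $d$, and so
\[
\dim_\kk[A_F]_i\le\min\left\{\binom{n-1+i}{n-1},\ \binom{n-1+d-i}{n-1}\right\}\qquad(0\le i\le d).
\]
If equality holds for all $i$, then $A_F$ is called \emph{compressed} \cite{Ia}. Write $\alpha(F)$ for the least degree of a nonzero form in $\Ann(F)$. Then $A_F$ is compressed exactly when $\alpha(F)>d/2$.

A general form has a compressed apolar algebra (see \cite{IK}). Explicit examples include powers of nondegenerate quadrics \cite{Re} and complete symmetric polynomials \cite{GL}. In this paper we consider the equation
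\[
F=\ell_1\ell_2\cdots\ell_d
\]
of an arrangement of $d$ hyperplanes in $\mathbb P^{n-1}$. For fixed $n$, these forms depend on a number of parameters that is linear in $d$, whereas the matrices that must have maximal rank have size of order $d^{n-1}$.

DiPasquale, Flores and Peterson \cite{DFP} studied the apolar algebras of such products. They obtained a lower bound for $\alpha(F)$ from star configurations. They also found examples showing that the Hilbert function is not determined by the combinatorics of the arrangement. Buczy\'nski, Teitler and Woo \cite{BTW} investigated the generators of $\Ann(F)$ and the Lefschetz properties of $A_F$ for general arrangements. In the range $d\ge 2n$, their Conjecture~6.1 makes the following prediction.

\begin{conj}[\cite{BTW}]\label{conj:BTW}
If $F$ is a product of $d\ge 2n$ general linear forms in $n$ variables, then $A_F$ is compressed.
\end{conj}

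Every binary form splits, so the first nontrivial case is that of lines in the plane. There the conjecture was verified in \cite{BTW}, by computer, for $6\le d\le 28$. Our first result settles this case and describes the algebra further. Recall that a graded artinian algebra $A$ has the \emph{Strong Lefschetz Property} if there is a linear form $L$ such that all the maps $\times L^{e}:[A]_i\to[A]_{i+e}$ have maximal rank.

\begin{thm}\label{thm:plane}
Let $n=3$, and let $F$ be a product of $d\ge3$ general linear forms. Then:
\begin{itemize}
\item[(a)] $A_F$ is compressed.
\item[(b)] $A_F$ has the Strong Lefschetz Property.
\item[(c)] If $d=2k$, then the minimal free resolution of $A_F$ is
\[
0\to S(-d-3)\to S(-k-2)^{2k+3}\to S(-k-1)^{2k+3}\to S .
\]
If $d=2k+1$, then it is
\[
0\to S(-d-3)\to
\begin{matrix}S(-k-3)^{k+2}\\ \oplus\\ S(-k-2)^{\nu}\end{matrix}
\to
\begin{matrix}S(-k-1)^{k+2}\\ \oplus\\ S(-k-2)^{\nu}\end{matrix}
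\to S,
\]
where $\nu=0$ for odd $k$ and $\nu=1$ for even $k$.
\end{itemize}
\end{thm}

Parts (a) and (b) are proved in Section~\ref{sec:plane}, and part (c) in Section~\ref{sec:syz}. The same conclusions follow for a general reducible plane curve with components of any prescribed degrees (Corollary~\ref{cor:types}).

For $n\ge4$ we do not prove Conjecture~\ref{conj:BTW}, but we establish its prediction for $\alpha(F)$ up to an absolute constant factor. The earlier bounds known to us for $d\ge 2n$ are $\alpha(F)\ge n$, from \cite{DFP}, and $\alpha(F)>\lfloor d/n\rfloor$, which comes from specializing to a monomial. When $n$ is close to $\sqrt d$, both have order $\sqrt d$.

\begin{thm}\label{thm:alln}
There is an absolute constant $c>0$ with the following property. Let $n\ge2$, and let $F$ be a product of $d\ge2n$ general linear forms in $n$ variables. Then:
\begin{itemize}
\item[(a)] $\alpha(F)>\big\lfloor d/\lceil 2n/3\rceil\big\rfloor$; and
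\item[(b)] $\alpha(F)>cd$.
\end{itemize}
In particular, the Hilbert function of $A_F$ has the conjectured value in all degrees $i\le cd$ and $i\ge(1-c)d$.
\end{thm}

Part (a) is a consequence of the planar case and is proved at the end of Section~\ref{sec:plane}. Part (b) is proved in Section~\ref{sec:alln}.

By semicontinuity, each theorem requires only one suitable arrangement. In the plane we use the sides of a regular $d$-gon. Its equation differs in just two monomials from a Dickson polynomial, which is invariant under a one-dimensional torus. The torus splits the relevant bilinear forms into Hankel blocks. Up to signs these blocks are moment matrices of a positive measure, and the two extra monomials affect only one $2\times2$ block. Positivity has been used before to show that catalecticants have maximal rank, in \cite{Re} and \cite{GL}.

In higher dimension we choose an arrangement whose equation, after multiplication by an exponential, has a peak of Gaussian shape, with constants independent of $n$. We then show that a function with such a peak satisfies no constant coefficient differential equation of small order.

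Section~\ref{sec:prelim} collects the facts on apolarity and specialization that we need. Section~\ref{sec:questions} discusses what remains open.

\section{Apolarity and Specialization}\label{sec:prelim}

We use the basic facts on apolarity from \cite{IK}. The action of $S$ on $R$ gives a perfect pairing $[S]_i\times[R]_i\to\kk$. For $0\ne F\in[R]_d$, the rule $(f,g)\mapsto fg\circ F$ gives a perfect pairing $[A_F]_i\times[A_F]_{d-i}\to\kk$.

\begin{nota}
Given $F\in[R]_d$, $L\in[S]_1$ and $0\le i\le d/2$, define a symmetric bilinear form on $[S]_i$ by
\[
B^i_{F,L}(f,g)=L^{d-2i}fg\circ F .
\]
\end{nota}

The next statement is a version of the higher Hessian criterion of Maeno and Watanabe \cite{MW}.

\begin{lem}\label{lem:hessian}
If $B^i_{F,L}$ is nondegenerate for all $0\le i\le d/2$, then $A_F$ is compressed and has the Strong Lefschetz Property.
\end{lem}

\begin{proof}
Let $i\le d/2$. By hypothesis, $L^{d-2i}f\notin\Ann(F)$ for every nonzero $f\in[S]_i$. Thus $[\Ann(F)]_i=0$, and $\times L^{d-2i}$ is injective on $[A_F]_i$. It follows that $A_F$ is compressed and that $\times L^{j-i}:[A_F]_i\to[A_F]_j$ is injective whenever $i\le j$ and $i+j\le d$. By duality, this map is surjective whenever $i\le j$ and $i+j\ge d$.
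\end{proof}

\begin{rem}\label{rem:open}
For fixed $i$ and $L$, the vanishing of $[\Ann(F)]_i$ and the nondegeneracy of $B^i_{F,L}$ are Zariski open conditions on $F$. The products of $d$ linear forms are parametrized by the irreducible variety $([R]_1)^d$. So if one product satisfies one of these conditions, then a general product does too.

Moreover, the condition $[\Ann(\ell_1\cdots\ell_d)]_i=0$ says that certain minors do not all vanish. These minors are polynomials with integer coefficients in the coefficients of the $\ell_j$. Hence the general value of $\alpha(\ell_1\cdots\ell_d)$ may be computed over $\CC$.
\end{rem}

The following bound is due to DiPasquale, Flores and Peterson \cite{DFP}. We include a proof of the case that we use.

\begin{lem}\label{lem:DFP}
Let $n\ge 2$ and $F=\ell_1\cdots\ell_d$ with $d\ge2n-2$. If any $n$ of the $\ell_j$ are linearly independent, then $\alpha(F)\ge n$.
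\end{lem}

\begin{proof}
For a subset $J\subset\{1,\dots,d\}$ of size $n-1$, put $\ell_J=\prod_{j\in J}\ell_j$, and let $p_J\ne 0$ be a common zero of the $\ell_j$ with $j\in J$. No other $\ell_j$ vanishes at $p_J$. If $f\in[\Ann(F)]_{n-1}$, then the product rule gives
\[
0=f\circ F=\sum_{|J|=n-1}(f\circ\ell_J)\,\frac{F}{\ell_J}.
\]
Evaluating at $p_J$, we get $f\circ\ell_J=0$ for every $J$.

Now consider only subsets $J$ of $\{1,\dots,2n-2\}$, and let $J'$ be the complement of $J$ in this set. Among the corresponding products, $\ell_J$ is the only one that does not vanish at $p_{J'}$. So these $\binom{2n-2}{n-1}$ products are linearly independent, and they form a basis of $[R]_{n-1}$. Therefore $f=0$.
\end{proof}

\section{Line Arrangements and the Strong Lefschetz Property}\label{sec:plane}

We now take $R=\kk[x,y,z]$, $S=\kk[X,Y,Z]$ and $d\ge3$. Our special arrangement has equation
\[
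C_d=\prod_{\zeta^d=1}\big(z-\zeta x-\zeta^{-1}y\big).
\]
Its expansion is a classical identity for Dickson polynomials (see \cite{LMT} for these polynomials).

\begin{lem}\label{lem:dickson}
We have $C_d=D_d-x^d-y^d$, where
\[
D_d=\sum_{0\le j\le d/2}(-1)^j\frac{d}{d-j}\binom{d-j}{j}(xy)^jz^{d-2j}.
\]
\end{lem}

\begin{proof}
Let $\beta_1,\beta_2$ be the roots of $T^2-zT+xy$. Waring's formula for power sums says that $\beta_1^d+\beta_2^d=D_d$. For each $d$-th root of unity $\zeta$,
\[
(\beta_1-\zeta x)(\beta_2-\zeta x)=-\zeta x\,\big(z-\zeta x-\zeta^{-1}y\big).
\]
Multiplying over all $\zeta$ gives $(\beta_1^d-x^d)(\beta_2^d-x^d)=-x^dC_d$. The left-hand side equals $x^dy^d-x^dD_d+x^{2d}$, and the claim follows.
\end{proof}

\begin{nota}
The \emph{weight} of the monomial $X^aY^bZ^e$ is $a-b$. Every monomial of degree $d$ and nonzero weight annihilates $D_d$. For those of weight zero, Lemma~\ref{lem:dickson} gives
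\begin{equation}\label{eq:mu}
\mu_j:=X^jY^jZ^{d-2j}\circ D_d=(-1)^j\,d\,(d-j-1)!\,j!\qquad(0\le j\le d/2).
\end{equation}
\end{nota}

\begin{lem}\label{lem:hankel}
If $w,r\ge0$ and $w+2r\le d/2$, then the matrix $H_{w,r}=(\mu_{w+a+b})_{0\le a,b\le r}$ is invertible.
\end{lem}

\begin{proof}
The entries are integers, so we may work over $\RR$. By Euler's beta integral,
\[
(-1)^j\mu_j=d\cdot d!\int_0^\infty\frac{s^j}{(1+s)^{d+1}}\,ds .
\]
Hence, for every nonzero real vector $(v_0,\dots,v_r)$,
\[
(-1)^w\sum_{a,b}v_av_b\,\mu_{w+a+b}
=d\cdot d!\int_0^\infty\Big(\sum_av_a(-s)^a\Big)^2\frac{s^w}{(1+s)^{d+1}}\,ds>0 .
\]
So $H_{w,r}$ is definite.
\end{proof}

\begin{prop}\label{prop:polygon}
The form $B^i_{C_d,Z}$ is nondegenerate for all $0\le i\le d/2$.
\end{prop}

\begin{proof}
Consider first $B^i_{D_d,Z}$. Two monomials are orthogonal for this form unless their weights add up to zero. For $0\le w\le i$, put $r=\lfloor(i-w)/2\rfloor$. The monomials of degree $i$ and weights $w$ and $-w$ are, respectively,
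\[
X^{w+a}Y^aZ^{i-w-2a}\quad(0\le a\le r)\qquad\text{and}\qquad X^bY^{w+b}Z^{i-w-2b}\quad(0\le b\le r).
\]
The pairing between these two sets has matrix $H_{w,r}$. Since $w+2r\le i\le d/2$, it is perfect by Lemma~\ref{lem:hankel}.

If $2i<d$, then $Z^{d-2i}$ annihilates $x^d+y^d$. So $B^i_{C_d,Z}=B^i_{D_d,Z}$, and we are done.

Let $2i=d$. In the monomial basis, the two forms differ only in the entries at $(X^i,X^i)$ and $(Y^i,Y^i)$. The monomials $X^i$ and $Y^i$ are the only ones of weight $\pm i$. They are orthogonal to all other monomials, and we have seen that the form is nondegenerate on the span of the others. On the span of $X^i$ and $Y^i$, the matrix of $B^i_{C_d,Z}$ is
\[
\begin{bmatrix}-d!&\mu_i\\ \mu_i&-d!\end{bmatrix}.
\]
As $i\ge2$, we have $|\mu_i|=2(i!)^2<(2i)!$. So this matrix is invertible as well.
\end{proof}

\begin{ex}
The first case of Conjecture~\ref{conj:BTW} in the plane is $d=6$. Here
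\[
C_6=z^6-6xyz^4+9x^2y^2z^2-2x^3y^3-x^6-y^6
\]
and $(\mu_0,\mu_1,\mu_2,\mu_3)=72\cdot(10,-2,1,-1)$. After division by $72$, the form $B^3_{C_6,Z}$ is built from the matrices
\[
\begin{bmatrix}10&-2\\-2&1\end{bmatrix},\qquad
\begin{bmatrix}-2&1\\1&-1\end{bmatrix},\qquad
\begin{bmatrix}1\end{bmatrix},\qquad
\begin{bmatrix}-10&-1\\-1&-10\end{bmatrix}.
\]
The first three pair weight $w$ with weight $-w$ for $w=0,1,2$, and the last is the form on the span of $X^3$ and $Y^3$. The Hilbert function of $A_{C_6}$ is $(1,3,6,10,6,3,1)$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:plane}(a) and (b)]
Combine Proposition~\ref{prop:polygon}, Remark~\ref{rem:open} and Lemma~\ref{lem:hessian}.
\end{proof}

Products of these forms in disjoint sets of variables give a bound for all $n$.

\begin{proof}[Proof of Theorem \ref{thm:alln}(a)]
Write $n=3a+b$ with $0\le b\le2$. Then $\lceil2n/3\rceil=2a+b\le n$, so the integer $i=\lfloor d/(2a+b)\rfloor$ is at least $2$. Divide the variables into $a$ triples and $b$ single variables. On each triple take a form $C_e$ with $e\ge2i$, and for each single variable take a power with exponent at least $i$. We can choose the degrees so that they add up to $d$.

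Let $F$ be the product of these forms. It is a product of $d$ linear forms. Since the sets of variables are disjoint, $A_F$ is the tensor product of the apolar algebras of the factors. By Proposition~\ref{prop:polygon}, none of these algebras has a relation of degree at most $i$. Hence $\alpha(F)>i$, and Remark~\ref{rem:open} applies.
\end{proof}

\section{Generators and Syzygies}\label{sec:syz}

We keep the notation of the previous section. In even degree the resolution is forced by the Hilbert function. In odd degree we need the following computation.

\begin{prop}\label{prop:syz}
Let $d=2k+1$ with $k\ge1$, and let $I=\Ann(C_d)$. The multiplication map $[S]_1\otimes[I]_{k+1}\to[S]_{k+2}$ is injective if $k$ is odd. Its kernel has dimension at most one if $k$ is even.
\end{prop}

\begin{proof}
Since $A_{C_d}$ is compressed, $\dim_\kk[I]_{k+1}=\binom{k+3}{2}-\binom{k+2}{2}=k+2$. We first write down a basis. A form $g$ of degree $k+1$ lies in $I$ exactly when $gm\circ C_d=0$ for all monomials $m$ of degree $k$.

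Let $W=\{-k+1,-k+3,\dots,k-1\}$. For $w\in W$ with $w\ge0$, put $r=(k+1-w)/2$ and consider
\[
g_w=X^w\Big(Z^{2r}+\sum_{a=1}^re_a(XY)^aZ^{2(r-a)}\Big).
\]
Neither $X^{k+1}$ nor $Y^{k+1}$ occurs in $g_w$, so $g_w$ annihilates $x^d+y^d$. Thus $g_w\in I$ if and only if
\[
\mu_{w+b}+\sum_{a=1}^re_a\,\mu_{w+a+b}=0\qquad(0\le b\le r-1).
\]
This system has matrix $H_{w+1,r-1}$, so by Lemma~\ref{lem:hankel} it determines the $e_a$ uniquely. We define $g_{-w}\in I$ by exchanging $X$ and $Y$. In particular, \eqref{eq:mu} gives
\[
g_{k-1}=X^{k-1}\Big(Z^2+\frac{k+1}{k}XY\Big).
\]
With the rational number $\theta=d!/\mu_k$, set also
\[
g_+=X^{k+1}+\theta Y^kZ,\qquad g_-=Y^{k+1}+\theta X^kZ .
\]
For $g_+$ the only monomial to be tested is $m=X^k$, and $g_+X^k\circ C_d=-d!+\theta\mu_k=0$. So $g_+\in I$, and likewise $g_-\in I$. The $k+2$ forms that we have found are linearly independent, and hence they are a basis of $[I]_{k+1}$.

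Now suppose that
\[
\sum_{w\in W\cup\{+,-\}}(a_wX+b_wY+c_wZ)\,g_w=0 .
\]
We compare terms of equal weight. The summands with $w\in W$ involve only weights between $-k$ and $k$. Weights $k+2$ and $-k-2$ give $a_+=b_-=0$. Weight $-k-1$ then gives $c_-=-\theta b_+$, and weight $k$ gives
\[
b_+\big(XY-\theta^2Z^2\big)+a_{k-1}\Big(Z^2+\frac{k+1}{k}XY\Big)=0 .
\]
These two quadrics are independent, since $1+\theta^2(k+1)/k$ is a positive rational number. Hence $b_+=c_-=a_{k-1}=0$. By symmetry, $a_-=c_+=b_{-k+1}=0$.

For $w\in W$, the only remaining term of weight $w$ is $c_wZg_w$, so $c_w=0$. We are left with the equations
\[
a_{v-1}Xg_{v-1}+b_{v+1}Yg_{v+1}=0\qquad(|v|\le k-2,\ v\equiv k \bmod 2).
\]
If $v\ge1$, then $Y$ does not divide $Xg_{v-1}$, so both coefficients vanish. The case $v\le-1$ is symmetric. The value $v=0$ occurs only for even $k$, and it contributes a space of solutions of dimension at most one.
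\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}(c)]
Let $I=\Ann(F)$, and let $t_1,\dots,t_m$ be the degrees of its minimal generators. By the structure theorem of Buchsbaum and Eisenbud \cite{BE}, $m$ is odd and the minimal free resolution of $A_F$ has the form
\[
0\to S(-d-3)\to\bigoplus_{j=1}^mS(t_j-d-3)\to\bigoplus_{j=1}^mS(-t_j)\to S .
\]
Put $k=\lfloor d/2\rfloor$. By part (a), every $t_j$ is at least $k+1$. So every minimal syzygy has degree at least $k+2$, which means that $t_j\le d+1-k$.

If $d=2k$, then all $t_j$ equal $k+1$, and $m=\binom{k+3}{2}-\binom{k+1}{2}=2k+3$.

If $d=2k+1$, then $I$ has $k+2$ minimal generators of degree $k+1$, some number $\nu$ of degree $k+2$, and no others. Since
\[
\dim_\kk[I]_{k+2}=\binom{k+4}{2}-\binom{k+1}{2}=3(k+2),
\]
$\nu$ is the dimension of the kernel of $[S]_1\otimes[I]_{k+1}\to[S]_{k+2}$. Over the open set of forms with compressed apolar algebra, the spaces $[I]_{k+1}$ form a vector bundle. So $\nu$ is upper semicontinuous there. By Proposition~\ref{prop:syz}, a general product of linear forms has $\nu=0$ for odd $k$ and $\nu\le1$ for even $k$. In the latter case $\nu=1$, because $m=k+2+\nu$ is odd.
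\end{proof}

\begin{cor}\label{cor:types}
Let $d=d_1+\cdots+d_r\ge3$ with all $d_j\ge 1$, and let $F=F_1\cdots F_r$, where $F_j$ is a general ternary form of degree $d_j$. Then all the conclusions of Theorem~\ref{thm:plane} hold for $F$.
\end{cor}

\begin{proof}
The proofs above apply to the general member of any irreducible family of forms that contains $C_d$. Grouping the linear factors of $C_d$ shows that it belongs to the family in question.
\end{proof}

In particular, taking $r=1$, the graded Betti numbers of the apolar algebra are the same for a general union of $d$ lines as for a general plane curve of degree $d$.

\section{Arrangements in Any Number of Variables}\label{sec:alln}

In this section we prove Theorem~\ref{thm:alln}(b). By Remark~\ref{rem:open} we may assume that $\kk=\CC$. We write $|\cdot|$ for the standard norm on $\RR^n$ and $\CC^n$.

We begin with the analytic statement. Its proof tests a differential equation against an exponential multiplied by a cutoff function, a standard device in the regularity theory of linear differential operators (compare \cite[Section~8.6]{Ho}). We need the constant to be independent of the dimension.

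\begin{prop}\label{prop:peak}
Given real numbers $0<\kappa\le K$ and $\rho>0$, there is a constant $c_0=c_0(\kappa,K,\rho)>0$ with the following property. Let $n,d\ge1$, and let $G:\RR^n\to\RR$ be the product of a polynomial and the exponential of a linear form. Assume that
\begin{itemize}
\item[(i)] $e^{-Kd|u|^2}\le G(u)\le e^{-\kappa d|u|^2}$ for $|u|\le\rho$; and
\item[(ii)] $|G(u)|\le e^{Kd|u|}$ for all $u\in\RR^n$.
\end{itemize}
If $p$ is a nonzero complex polynomial of degree at most $i$ and $p(\partial/d)\,G=0$, then $n+i\ge c_0d$.
\end{prop}

\begin{proof}
We may assume that $i\le d$ and $n\le K\rho^2d/16$. Put
\[
\delta=\frac{\kappa\rho}{8},\qquad \Lambda=16\kappa+\frac{32(K+\delta)}{\rho}.
\]
The constants $M_1,M_2>1$ below depend only on $\kappa$, $K$ and $\rho$.

\smallskip
\emph{Step 1: The growth of $p$.}
Scale $p$ so that the maximum of $|p|$ on the real ball of radius $\delta$ about the origin is $1$. Choose a point $\xi$ of this ball with $|p(\xi)|=1$.

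Bernstein's lemma \cite[Theorem~5.5.7]{Ra} implies that a polynomial $q$ in one variable, of degree at most $i$, satisfies
\[
|q(z)|\le(1+2|z|)^i\max_{[-1,1]}|q|\qquad(z\in\CC).
\]
Any $\eta\in\CC^n$ can be written as $z_1v_1+z_2v_2$, where $v_1,v_2$ are real orthonormal vectors and $|z_1|,|z_2|\le|\eta|$. (If $n=1$, one vector suffices.) As a polynomial in $(z_1,z_2)$, $p$ is bounded by $1$ on the square $[-\delta/\sqrt2,\delta/\sqrt2]^2$. Applying Bernstein's lemma in each variable gives
\begin{equation}\label{eq:growth}
|p(\eta)|\le\big(1+3|\eta|/\delta\big)^{2i}\qquad(\eta\in\CC^n).
\end{equation}

\smallskip
\emph{Step 2: Gaussian averages.}
Let $U$ and $V$ be independent random vectors in $\RR^n$ with density
\[
\gamma(w)=(\Lambda d/2\pi)^{n/2}e^{-\Lambda d|w|^2/2}.
\]
We have $\EE\,e^{\Lambda d|U|^2/4}=2^{n/2}$, and therefore
\begin{equation}\label{eq:tail}
\Prob(|U|\ge r)^{1/2}\le2^{n/4}e^{-\Lambda dr^2/8}\qquad(r\ge0).
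\end{equation}
Consider the random variable
\[
Q=p\big(\xi+\Lambda(U+\sqrt{-1}\,V)\big).
\]
The distribution of $U+\sqrt{-1}\,V$ is invariant under complex scalars of modulus one. Hence $\EE\,Q=p(\xi)$.

Choose $M_1$ so that $4+3\Lambda r/\delta\le M_1e^{\Lambda r^2/16}$ for all $r\ge0$. By \eqref{eq:growth} and $i\le d$, we get $|Q|^2\le M_1^{4i}e^{\Lambda d(|U|^2+|V|^2)/4}$. Thus
\begin{equation}\label{eq:theta}
\big(\EE\,|Q|^2\big)^{1/2}\le\Theta:=M_1^{2i}\,2^{n/2}.
\end{equation}

\smallskip
\emph{Step 3: The test function.}
For every polynomial $q$ in $n$ variables,
\begin{equation}\label{eq:hermite}
q(-\partial/d)\,\gamma(w)=\gamma(w)\,\EE\,q\big(\Lambda(w+\sqrt{-1}\,V)\big).
\end{equation}
This follows by comparing Taylor coefficients in $s$ in the identity
\[
\gamma(w-s/d)=\gamma(w)\,e^{\Lambda s\cdot w-\Lambda|s|^2/(2d)}=\gamma(w)\,\EE\,e^{\Lambda s\cdot(w+\sqrt{-1}\,V)}.
\]
Now set
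\[
\varphi(u)=e^{-d\xi\cdot u}\int_{|v|\le\rho/2}\gamma(u-v)\,dv .
\]
Applying \eqref{eq:hermite} to $q(\eta)=p(\xi+\eta)$, we find that $p(-\partial/d)\varphi(u)=e^{-d\xi\cdot u}h(u)$, where
\[
h(u)=\EE\big[\,Q\cdot\mathbf 1_{\{|u-U|\le\rho/2\}}\big].
\]
All derivatives of $\varphi$ decay faster than any exponential, while those of $G$ grow at most exponentially. So we may integrate the equation $\varphi\cdot p(\partial/d)G=0$ by parts. This gives
\begin{equation}\label{eq:zero}
\int_{\RR^n}G(u)\,e^{-d\xi\cdot u}\,h(u)\,du=0 .
\end{equation}

\smallskip
\emph{Step 4: Estimates.}
Put $\varepsilon=\Theta\,2^{n/4}e^{-\kappa\rho^2d/64}$. We bound $h$ in three regions, using the Cauchy--Schwarz inequality together with \eqref{eq:tail} and \eqref{eq:theta}.

If $|u|\le\rho/4$, then $|u-U|>\rho/2$ forces $|U|\ge\rho/4$. Since $\Lambda\ge 16\kappa$, we obtain
\begin{equation}\label{eq:inner}
|h(u)-p(\xi)|\le\Theta\,2^{n/4}e^{-\Lambda\rho^2d/128}\le\varepsilon .
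\end{equation}

If $\rho/4\le|u|\le\rho$, then $|h(u)|\le\Theta$ and $\delta|u|\le\kappa|u|^2/2$. By (i), the integrand in \eqref{eq:zero} has modulus at most $\Theta\,e^{-\kappa d|u|^2/2}$.

If $|u|\ge\rho$, then $|u-U|\le\rho/2$ forces $|U|\ge|u|/2$. By (ii) and the choice of $\Lambda$, the integrand has modulus at most
\[
\Theta\,2^{n/4}e^{(K+\delta)d|u|-\Lambda d|u|^2/32}\le\Theta\,2^{n/4}e^{-\kappa d|u|^2/2}.
\]

In the last two regions $|u|^2/2\ge\rho^2/64+|u|^2/4$. Hence
\begin{equation}\label{eq:outer}
\int_{|u|\ge\rho/4}\big|G(u)e^{-d\xi\cdot u}h(u)\big|\,du\le\varepsilon\int_{\RR^n}e^{-\kappa d|u|^2/4}\,du=\varepsilon\Big(\frac{4\pi}{\kappa d}\Big)^{n/2}.
\end{equation}

On the other hand, (i) and the symmetry $u\mapsto-u$ give
\[
J:=\int_{|u|\le\rho/4}G(u)e^{-d\xi\cdot u}\,du\ \ge\int_{|u|\le\rho/4}e^{-Kd|u|^2}\,du\ \ge\ \frac12\Big(\frac{\pi}{Kd}\Big)^{n/2}.
\]
The last step is Markov's inequality: for the probability measure proportional to $e^{-Kd|u|^2}du$, the mean of $|u|^2$ is $n/(2Kd)\le\rho^2/32$.

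Since $|p(\xi)|=1$, equations \eqref{eq:zero}, \eqref{eq:inner} and \eqref{eq:outer} yield $J\le\varepsilon J+\varepsilon\,(4\pi/(\kappa d))^{n/2}$. Dividing by $J$, we conclude that
\[
1\le\varepsilon\big(1+2(4K/\kappa)^{n/2}\big)\le M_2^{\,n+i}\,e^{-\kappa\rho^2d/64}.
\]
Taking logarithms completes the proof.
\end{proof}

To apply this we need linear forms whose values at every unit vector are spread out. They are provided by the usual net argument for almost Euclidean sections (see \cite{FLM}).

\begin{lem}\label{lem:frame}
There are positive integers $K_0$ and $M$ with the following property. For all $m\ge1$ and $N\ge K_0m$, there are real linear forms $\lambda_1,\dots,\lambda_N$ on $\RR^m$ such that every unit vector $y$ satisfies
\[
\frac1N\sum_{j=1}^N\lambda_j(y)^2\le\frac{11}{10}\qquad\text{and}\qquad\frac1N\sum_{j=1}^N\min\{\lambda_j(y)^2,M^2\}\ge\frac9{10}.
\]
\end{lem}

\begin{proof}
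Choose $M$ so that $\EE\min\{g^2,M^2\}>0.99$ for a standard normal variable $g$. Take the coefficients of the $\lambda_j$ to be independent standard normal variables. For a fixed unit vector $y$, the values $\lambda_j(y)$ are then independent and standard normal. By Chernoff's bound, there is an absolute constant $b>0$ such that, with probability at least $1-2e^{-bN}$, the first average is at most $1.01$ and the second is at least $0.99$.

The unit sphere has a $0.01$-net with at most $201^m$ points. So if $K_0$ is large enough, some choice of the $\lambda_j$ satisfies both of these inequalities at every point of the net.

Give $\RR^N$ the norm $\|v\|=|v|/\sqrt N$, and let $\tau$ be the operator norm of $(\lambda_1,\dots,\lambda_N)$. Approximating by points of the net gives $\tau\le\sqrt{1.01}+0.01\tau$, so $\tau<1.02$. This proves the first assertion. The function $y\mapsto\|(\min\{|\lambda_j(y)|,M\})_j\|$ is $\tau$-Lipschitz. On the unit sphere it is therefore at least $\sqrt{0.99}-0.01\tau>0.98$, which proves the second.
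\end{proof}

\begin{lem}\label{lem:log}
For all $s\ge0$,
\[
-s\le\log(1-s+s^2)\le s-\tfrac32\min\{s,\tfrac12\}.
\]
\end{lem}

\begin{proof}
The first inequality follows from $e^{-s}\le1-s+s^2/2$. For $s\le\frac12$ we have $\log(1-s+s^2)\le-s+s^2\le-s/2$, as required. The function $s-\log(1-s+s^2)$ has derivative $(s-1)(s-2)/(1-s+s^2)$. So its minimum on $[\frac12,\infty)$ is attained at $\frac12$ or at $2$. Its values there are $\frac12+\log\frac43$ and $2-\log3$, and both exceed $\frac34$.
\end{proof}

We can now construct the arrangement.

\begin{prop}\label{prop:special}
There is an absolute constant $c_0>0$ such that, for all $n\ge2$ and $d\ge4K_0n$, some product $F$ of $d$ complex linear forms in $n$ variables satisfies $\alpha(F)\ge c_0d-n$.
\end{prop}

\begin{proof}
Call the variables $t$ and $y=(y_1,\dots,y_{n-1})$. Put $N=\lfloor d/4\rfloor$, so that $N\ge K_0n$ and $d/8\le N\le d/4$. Choose $\lambda_1,\dots,\lambda_N$ on $\RR^{n-1}$ as in Lemma~\ref{lem:frame}, and set
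\[
F=t^{d-4N}\prod_{j=1}^N\big(t^4-t^2\lambda_j(y)^2+\lambda_j(y)^4\big).
\]
Each quartic factor is a binary form in $t$ and $\lambda_j(y)$. So $F$ is a product of $d$ linear forms over $\CC$. For $u=(u_0,y)\in\RR^n$, put
\[
G(u)=e^{-du_0}F(1+u_0,y).
\]
We claim that $G$ satisfies the hypotheses of Proposition~\ref{prop:peak} with $\kappa=1/72$, $K=3$ and $\rho=1/(3M)$.

Let $|u|\le\rho$. Then $t=1+u_0$ lies in $[\frac12,\frac32]$, and
\[
\log G(u)=d\big(\log(1+u_0)-u_0\big)+\sum_{j=1}^N\log(1-s_j+s_j^2),\qquad s_j=\frac{\lambda_j(y)^2}{t^2}.
\]
By Taylor's theorem, the first term lies between $-2du_0^2$ and $-\frac29du_0^2$. The sum vanishes if $y=0$. Otherwise put $\sigma=|y|/t$, so that $\frac23|y|\le\sigma\le2|y|$. Then $\sigma^2M^2\le\frac12$, and hence
\[
\min\{s_j,\tfrac12\}\ge\sigma^2\min\{\lambda_j(y/|y|)^2,M^2\}.
\]
By Lemmas~\ref{lem:frame} and~\ref{lem:log}, the sum is at least $-\frac{11}{10}N\sigma^2\ge-\frac{11}{10}d|y|^2$, and it is at most
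\[
\Big(\frac{11}{10}-\frac32\cdot\frac9{10}\Big)N\sigma^2=-\frac{N\sigma^2}{4}\le-\frac{d|y|^2}{72}.
\]
This proves (i).

For arbitrary $u$, the inequality of arithmetic and geometric means gives
\[
|F(t,y)|\le|t|^{d-4N}\prod_{j=1}^N\big(t^2+\lambda_j(y)^2\big)^2\le\big(t^2+\tfrac{11}{10}|y|^2\big)^{d/2}\le(1+2|u|)^d .
\]
Thus $|G(u)|\le e^{3d|u|}$, which is (ii).

Finally, let $0\ne f\in[\Ann(F)]_i$, and put $p(\eta)=f(\eta+(1,0,\dots,0))$. This is a nonzero polynomial of degree $i$, and
\[
p(\partial/d)\,G(u)=d^{-i}e^{-du_0}\,(f\circ F)(1+u_0,y)=0 .
\]
Proposition~\ref{prop:peak} gives $n+i\ge c_0d$. The constant $c_0$ is absolute because $\kappa$, $K$ and $\rho$ are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alln}(b)]
By Lemma~\ref{lem:DFP} we have $\alpha(F)\ge n$. If $d<4K_0n$, this gives $\alpha(F)>d/(4K_0)$. If $d\ge4K_0n$, then Proposition~\ref{prop:special} and Remark~\ref{rem:open} also give $\alpha(F)\ge c_0d-n$. Adding the two bounds, we get $2\alpha(F)\ge c_0d$. So we may take $c=\min\{1/(4K_0),\,c_0/3\}$. The last assertion of the theorem follows from the symmetry of the Hilbert function.
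\end{proof}

\section{Remaining Questions}\label{sec:questions}

Conjecture~\ref{conj:BTW} remains open for $n\ge4$. We have made no attempt to optimize the constant in Theorem~\ref{thm:alln}, and the value given by our proof is far below $1/2$. A natural next step would be to show, for each fixed $n$, that $\alpha(F)/d$ tends to $1/2$ as $d$ grows.

The conjecture cannot be proved by finding a real arrangement equation with a definite middle catalecticant. Indeed, let $n\ge3$, and let $F$ be a real form of degree $2i$ that splits over $\CC$. Each linear factor vanishes on a real subspace of codimension at most two, so $F$ has a real zero $v\ne0$. If $L\in[S]_1$ is the derivative in the direction $v$, then $L^i$ is isotropic for the form $(f,g)\mapsto fg\circ F$. In the plane, Lemma~\ref{lem:dickson} reduces the failure of our positivity argument to a single $2\times2$ block. We do not know an arrangement in $\mathbb P^3$ with a similar property.

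Finally, in view of Theorem~\ref{thm:plane}, it is natural to ask whether the apolar algebra of a product of $d\ge2n$ general linear forms has the Strong Lefschetz Property for every $n$. One may also ask for which $n$ and $d$ it has the same graded Betti numbers as the apolar algebra of a general form.

\end{document}
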